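# The Spectral Gap through the Boundary Crisis of Geometric Lorenz Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the Lorenz flow indicates that, at the boundary crisis of its attractor, the stable Ruelle-Pollicott resonances approach the imaginary axis while the unstable ones do not. We determine what happens for geometric Lorenz flows with a $C^{1+\theta}$ strong stable foliation.

Unless the return time at the crisis satisfies an exceptional cohomological equation, a strip of fixed width contains, on both sides of the crisis, no resonance other than zero and one real number $-\gamma$. As long as the attractor exists, $\gamma=0$. Correlations decay and perturbed ensembles recover at a uniform exponential rate, so that neither family of resonances announces the crisis. Past the crisis, $\gamma$ is the escape rate, for which we give the exact asymptotics. In the exceptional case, which does occur, unstable resonances converge to the imaginary axis.

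The uniform strip persists under bounded noise at the cross-section. Such noise can make $\gamma$ positive before the crisis, according to a scaling law that we prove.

## 1 Introduction

When an equilibrium is about to lose its stability, perturbations decay more and more slowly. Most early-warning indicators of abrupt transitions rely on this effect [1]. A chaotic attractor can also disappear in a boundary crisis, by touching a saddle on the boundary of its basin [2]. The relevant decay rates are then the Ruelle-Pollicott resonances [3,4], and one would like to know whether they signal the collision.

Tantet, Lucarini and Dijkstra [5] examined this question numerically for the crisis of the Lorenz flow at $\rho_A\approx24.06$. They distinguished *unstable* resonances, which govern correlations on the attractor, from *stable* ones, which appear only when the ensemble starts away from it. They found that some stable resonances come close to the imaginary axis and that the unstable ones do not. They suggested that recovery from perturbations could serve as a precursor, and asked what decides whether a crisis is visible in the unstable resonances. Their eigenvalues on the attractor side were, as they noted, affected by numerical diffusion. A spectral theory of early warnings has since been developed for hypoelliptic diffusions [6], but it does not cover the deterministic crisis.

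Rigorous results on Lorenz flows concern mostly the attractor. Exponential mixing was proved in [7] for $C^2$ stable foliations and in [8] for $C^{1+\theta}$ ones, the regularity available for the classical parameters [9]. Meromorphic continuation for Lorenz semiflows is due to [10], and uniform decay for families of Poincaré maps to [11].

On the transient side [12], a power law for the lifetime goes back to [13]. Scaling laws for noise-induced crises were derived formally in [14,15]. For maps, escape through small holes is understood to first order [16,17], and Lorenz maps with holes are treated in [18]. These discrete-time results do not exclude resonances of the flow near the imaginary axis at high frequency. That requires an estimate of Dolgopyat type [19] which is uniform while the system changes from closed to open. Open systems are mentioned as a motivation in [20], but we know of no such estimate across a crisis.

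In this study we prove that estimate for geometric Lorenz flows, with or without noise, and deduce the behavior of the resonances near the imaginary axis. The second finding of [5] holds precisely when the crisis is not exceptional. In that case the first finding holds only after the attractor has been destroyed, or in the presence of noise.

The proof extends the inverse branches of the Lorenz map by a constant beyond the critical values. Their derivatives vanish there, so that attractors, saddles and their random perturbations all act on one Hölder space, without inducing. The cancellation argument follows the transversality method of Tsujii [21] and Butterley and Eslami [22]. The unbounded slopes caused by the singularity, treated by inducing in [7,23], are controlled here by a Lyapunov function.

The flows are introduced in section 2 and the transfer operators in section 3. The results are given in section 4 and discussed in section 5. Appendix A contains the spectral estimates, and appendix B transfers them to the flow.

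## 2 Attractor crisis in the geometric Lorenz system

### 2.1 Return to a cross-section

Let $J=[-1,1]$, $0<\theta<1/2$ and $[z]_+=\max(z,0)$. The exponent $\theta$ may be decreased whenever convenient. A *return datum* $\omega$ consists of numbers $\kappa>1+2\theta$ and $\beta>0$, and of functions $v_\pm,\tau_\pm\in C^{1+\theta}(J)$ with $\pm v_\pm'>0$. Data are compared in the $C^{1+\theta}$ norm. We set
$$\psi_\pm=\pm[v_\pm]_+^{\kappa},\qquad \varrho_\pm=\tau_\pm-\beta\log v_\pm\quad\text{where } v_\pm>0. \tag{2.1}$$
The Lorenz map $T$ and the return time $r$ are defined on $J'=\psi_-(J)\cup\psi_+(J)$, except at $0$, by $T(\psi_jy)=y$ and $r(\psi_jy)=\varrho_j(y)$.

This is the form produced by the geometric construction [24,25]. Let $\lambda_u$ and $-\lambda_s$ be the unstable and weak stable eigenvalues of the singularity $O$. An orbit entering the linear block at distance $|x|$ from the stable manifold of $O$ stays there for a time $-\lambda_u^{-1}\log|x|$ and leaves at height $v=|x|^{\lambda_s/\lambda_u}$. Thus $\kappa=\lambda_u/\lambda_s$ and $\beta=1/\lambda_s$.

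We consider vector fields $F_\rho$, bounded in $C^2(\mathbb R^3)$, with flows $\Phi_t$ and two sinks $p^\pm$ whose basins are $U^\pm$. Lebesgue measure is denoted by $m$. We assume the following, with constants independent of $\rho$.

**(H1)** There is a cross-section $\Sigma=\iota(J\times J)$ such that $(x,y,\tau)\mapsto\Phi_\tau\iota(x,y)$, $0\le\tau\le r_0$, is a $C^{1+\theta}$ chart of a flow box $\mathcal Q$, with uniform bounds on the chart and its inverse. The vertical segments are strong stable leaves:
$$|\Phi_t\iota(x,y)-\Phi_t\iota(x,y')|\le Ce^{-\nu t},\qquad t\ge0.$$

**(H2)** There are data $\omega_\rho$, continuous in $\rho$, such that for $x\in J'\setminus\{0\}$ the point $\iota(x,y)$ first returns to $\Sigma$ at time $r(x)$, at a point $\iota(Tx,y')$ with $|y'|\le1/2$. For $x\notin J'$ it does not return, and belongs to a set $N\subset U^+\cup U^-$ whose orbits are within $Ce^{-\nu t}$ of their sink at time $t$.

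**(H3)** Initial states are taken in a compact set $X\supset\mathcal Q$. For some $a_0<1$, the points of $X$ whose orbits avoid $N\cup\iota([-a_0,a_0]^2)$ during $[0,t]$ have measure at most $Ce^{-\nu t}$.

The last condition expresses that orbits are delayed only by passing near $O$.

### 2.2 Attractor crisis

For a word $w=j_1\cdots j_n$ in the signs $\pm$, let $y_0=y$ and $y_k=\psi_{j_k}(y_{k-1})$. Put $\psi_w(y)=y_n$ and $\varrho_w(y)=\sum_k\varrho_{j_k}(y_{k-1})$. We assume that $\omega_A=\omega_{\rho_A}$ has two properties.

**(C1)** $\psi_\pm(J)\subset(-1,1)$, $\varrho_\pm>r_0$, and $\psi_w'<1$ on $J$ for all words of some fixed length.

**(C2)** The fixed points $q_\pm$ of $\psi_\pm$ satisfy $q_-<0<q_+$, $T(0^-)=q_+$ and $T(0^+)=q_-$.

The fixed points correspond to the saddle cycles $\Gamma^\pm$. Condition (C2) says that both branches of the unstable manifold of $O$ converge to these cycles, which is the crisis studied in [5]. No symmetry is required. We write $I=[q_-,q_+]$ for the interval at the crisis and $I^\circ$ for its interior.

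For $\rho$ near $\rho_A$, the distance to the crisis is measured by
$$\Delta_+=T(0^-)-q_+,\qquad \Delta_-=q_--T(0^+),$$
where the map and its fixed points are those at $\rho$. If $\Delta_+\le0$ and $\Delta_-\le0$, the interval between the fixed points is forward invariant, and we say that $\rho$ is on the *attractor side*. The flow then has a physical measure $\mu$ on the chaotic attractor, constructed in appendix B.1.

### 2.3 Exceptional crises

We call the crisis *exceptional* if, for $\omega_A$, there are constants $c_\pm$ and a continuous function $u$ on $I^\circ$ such that
$$\varrho_j=u-u\circ\psi_j+c_j\quad\text{on } I^\circ,\qquad j=\pm. \tag{2.2}$$
An unbounded return time does not rule this out, because $u$ may diverge at $q_\pm$. Let $\Pi_\pm$ be the periods of $\Gamma^\pm$, and $\Pi_{+-}$ that of the cycle which turns once around each wing.

**Proposition 2.1.** *If the crisis is exceptional, then $u\in C^1(I^\circ)$, $c_\pm>0$ and*
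$$\Pi_{+-}=\Pi_++\Pi_-+\beta\log\big(T'(q_+)T'(q_-)\big). \tag{2.3}$$

*Proof.* Along the words $w_n=(+-)^n$, the points $y_k$, $k\ge2$, stay in a fixed compact subset of $I^\circ$. Hence $\varrho_{w_n}'$ converges locally uniformly on $I^\circ$. Summing (2.2) gives $u(y)-u(y')=\lim(\varrho_{w_n}(y)-\varrho_{w_n}(y'))$, so $u$ is $C^1$.

As $y\uparrow q_+$, equation (2.2) with $j=-$ gives $u(y)=-\beta\log(q_+-y)+\text{const}+o(1)$. Inserting this in the equation with $j=+$ yields $c_+=\Pi_++\beta\log T'(q_+)>0$. The same holds for $c_-$. Finally, summing (2.2) over the orbit of period two gives $\Pi_{+-}=c_++c_-$. ∎

The failure of (2.3) is an open and dense condition on crisis data, and it involves only three periodic orbits.

Both cases occur. For $1<\kappa<2$ and $q<1$ close to $1$, consider
$$T(x)=\operatorname{sgn}(x)\,q\,\big(a|x/q|^{1/\kappa}-a+1\big),\qquad a=2+\rho_A-\rho .$$
Here $q_\pm=\pm q$ and $\Delta_\pm=q(\rho_A-\rho)$.

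With the usual return time $r=c-\lambda_u^{-1}\log|x/q|$, the orbit of period two at the crisis is $\pm qz^\kappa$, where $2z=1-z^\kappa<1$. The left side of (2.3) exceeds $2c+2\beta\log2$, while the right side equals $2c+2\beta\log(2/\kappa)$. This crisis is not exceptional.

Take instead $r=u\circ T-u+c$, with $T$ the map at the crisis, $u(y)=-\beta\log|q^2-y^2|$ and $c$ large. The singularities at $\pm q$ cancel. On each branch, $r+\lambda_u^{-1}\log|x|$ is the sum of a smooth function of $x$ and a smooth function of $|x|^{1/\kappa}$. These can be realized as the travel times before and after the linear block, which gives an exceptional crisis.

## 3 Transfer operators and Ruelle-Pollicott resonances

### 3.1 Stable and unstable resonances

For Hölder observables $f,g$ on $\mathbb R^3$, with $f$ supported in $X$ in the first case, let
$$C^m_{f,g}(t)=\int f\;g\circ\Phi_t\,dm,\qquad C^\mu_{f,g}(t)=\int f\;g\circ\Phi_t\,d\mu .$$
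Resonances are the poles of the meromorphic continuations of the Laplace transforms of these functions. Following [5], those of $C^\mu$ are called unstable, and the remaining ones of $C^m$ stable. The function $C^m_{f,g}$ describes the relaxation of an ensemble with initial density $f$. It therefore includes recovery from perturbations transverse to the attractor.

For a datum $\omega$ and $s=\sigma+ib$, define
$$L_{s,\omega}h=\sum_{j=\pm}\psi_j'\,e^{-s\varrho_j}\,h\circ\psi_j\qquad\text{on }C^\theta(J), \tag{3.1}$$
a term being zero where $v_j\le0$. We abbreviate $L_s^A=L_{s,\omega_A}$. By Lemma A.2, $L_0^A$ fixes a unique probability density $h_A\in C^\theta(J)$, which is positive on $I^\circ$. Put $\bar r=\int_Irh_A\,dx$.

### 3.2 Noise and flux through the section

Let $\mathbb P$ be any probability law on a small neighborhood $\mathcal N$ of $\omega_A$. At each visit to the section, draw a datum independently from $\mathbb P$ and move $(x,t)$ to $(Tx,t+r(x))$. The orbit escapes for good if $x\notin J'$. Random suspensions of this kind were used for the Lorenz flow in [26]. The deterministic flow corresponds to a point mass at $\omega_\rho$. We write $\bar L_s=\mathbb E L_{s,\omega}$.

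Inject orbits at the section with a density $S(x,t)$ supported in $J\times[0,1]$, and let $\|S\|_*=\sup_t\sum_{k\le3}\|\partial_t^kS(\cdot,t)\|_\theta$. The density $Z(x,t)$ of all their visits solves
$$Z(x,t)=S(x,t)+\mathbb E\sum_j\psi_j'(x)\,Z(\psi_jx,\,t-\varrho_j(x)).$$
Its Laplace transform in time is $\hat Z(s)=(1-\bar L_s)^{-1}\hat S(s)$ for $\sigma>0$.

Finally, let $\omega_1,\omega_2,\dots$ be the successive data. The points
$$q_\pm^{(k)}=\lim_{n\to\infty}\psi_{\pm,\omega_k}\circ\cdots\circ\psi_{\pm,\omega_n}(0)$$
are random counterparts of the cycles $\Gamma^\pm$. The interval
$$H=\big(\psi_{-,\omega_1}(q_+^{(2)}),\ \psi_{+,\omega_1}(q_-^{(2)})\big)$$
consists of the states near the singularity that are sent beyond them. Its length is
$$|H|=[v_{-,\omega_1}(q_+^{(2)})]_+^{\kappa}+[v_{+,\omega_1}(q_-^{(2)})]_+^{\kappa}. \tag{3.2}$$

## 4 Results

### 4.1 Resonances of the deterministic flow

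Set $K_\pm=h_A(0)\,|v_\mp'(q_\pm)|^{\kappa}/\bar r>0$, evaluated at the crisis.

**Theorem 4.1.** *Assume (H1)–(H3), (C1), (C2), and that the crisis is not exceptional. There are $C,\delta>0$ such that, for every $\rho$ near $\rho_A$, there exist $\gamma\in[0,\delta/2]$ and nonzero linear functionals $\mathcal A,\mathcal B$ with*
$$\Big|C^m_{f,g}(t)-\sum_\pm g(p^\pm)\int_{U^\pm}f\,dm-e^{-\gamma t}\mathcal A(f)\mathcal B(g)\Big|\le Ce^{-\delta t}\|f\|_\theta\|g\|_\theta \tag{4.1}$$
*for all $t\ge0$. As $\rho\to\rho_A$,*
$$\gamma=(1+o(1))\big(K_+[\Delta_+]_+^\kappa+K_-[\Delta_-]_+^\kappa\big),\qquad\kappa=\lambda_u/\lambda_s. \tag{4.2}$$
*On the attractor side, including $\rho=\rho_A$, one has $\gamma=0$ and $\mathcal A(f)\mathcal B(g)=\mu(g)\int_{X\setminus(U^+\cup U^-)}f\,dm$. There, moreover,*
$$|C^\mu_{f,g}(t)-\mu(f)\mu(g)|\le Ce^{-\delta t}\|f\|_\theta\|g\|_\theta. \tag{4.3}$$

On the attractor side, the half-plane $\operatorname{Re}s>-\delta$ thus contains only the resonance $0$, with one contribution from each of the three attractors. Past the crisis, one of these contributions moves to $-\gamma$ and no other resonance enters.

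If $\Delta_\pm$ vanish linearly and $\kappa$ is Lipschitz in $\rho$, then $\gamma$ is asymptotic to a constant times $|\rho-\rho_A|^{\kappa(\rho_A)}$ on the transient side. The eigenvalues of the Lorenz equations at $\rho=24.06$ are $\lambda_u=(\sqrt{81+40\rho}-11)/2$ and $\lambda_s=8/3$, which give $\kappa\approx3.99$.

The hypothesis on the crisis cannot be weakened.

**Theorem 4.2.** *Assume (H1)–(H3), (C1), (C2), and that the crisis is exceptional. For every $\eta>0$, every $\rho$ on the attractor side close enough to $\rho_A$ has an unstable resonance with $-\eta<\operatorname{Re}s\le0$ and $|\operatorname{Im}s|>1$.*

Hence the unstable resonances flag the crisis if and only if it is exceptional. That locally constant return times obstruct exponential mixing was observed by Ruelle [27]. Both theorems are proved in appendix B from the following result.

### 4.2 Resonances in the presence of noise

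Below, $o(1)$ refers to $\mathcal N$ shrinking to $\omega_A$ and is uniform over all laws $\mathbb P$ on $\mathcal N$.

**Theorem 4.3.** *Assume (C1) and (C2). There are $C,\delta>0$ and $\mathcal N$ such that the following holds for every law $\mathbb P$ on $\mathcal N$.*

*(i) In $|s|\le\delta$, the operator $(1-\bar L_s)^{-1}$ has exactly one pole $-\gamma$. It is real and simple, and $\gamma=o(1)$. The kernel of $1-\bar L_{-\gamma}$ is spanned by a real function $h$ with $\int_Ih=1$ and $\|h-h_A\|_\infty=o(1)$.*

*(ii) The pole satisfies*
$$\gamma=\big(h_A(0)/\bar r+o(1)\big)\,\mathbb E|H|. \tag{4.4}$$

*(iii) If the crisis is not exceptional, there is a linear functional $\mathcal A_0$ such that, for all real $t$,*
$$\|Z(\cdot,t)-\mathcal A_0(S)e^{-\gamma t}h\|_\theta\le Ce^{-\delta t}\|S\|_*. \tag{4.5}$$
*For each fixed $S$, $\mathcal A_0(S)=\bar r^{-1}\iint_{I\times\mathbb R}S+o(1)$.*

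Parts (i) and (iii) are proved in appendix A. The error in (4.4) is relative, however small $\mathbb E|H|$ may be.

*Proof of (ii).* Let $I_k=[q_-^{(k)},q_+^{(k)}]$. The interval $I_2$ has the law of $I_1$ and is independent of $\omega_1$. The two branches of $\omega_1$ map $I_2$ onto $I_1\setminus H$. Since $h=\bar L_{-\gamma}h$,
$$\mathbb E\int_{I_1}h=\mathbb E\int_{I_2}L_{-\gamma,\omega_1}h=\mathbb E\int_{I_1\setminus H}e^{\gamma r}h .$$
Therefore
$$\mathbb E\int_Hh=\mathbb E\int_{I_1\setminus H}(e^{\gamma r}-1)h .$$
The interval $H$ shrinks uniformly to $0$, so the left side is $(h_A(0)+o(1))\mathbb E|H|$. Since $r\le C(1+|\log|x||)$, dominated convergence shows that the right side is $\gamma(\bar r+o(1))$. ∎

For a point mass, $v_\mp(q_\pm)=(|v_\mp'(q_\pm)|+o(1))\Delta_\pm$, so (3.2) and (4.4) give (4.2).

Consider now additive kicks $x\mapsto Tx+\varepsilon\xi_k$, where the $\xi_k$ are independent with a fixed law of bounded support. We assume that $v_j$ and $\tau_j$ extend, with the same properties, to a slightly larger interval. The kicked data are then $v_j(\cdot-\varepsilon\xi)$ and $\tau_j(\cdot-\varepsilon\xi)$. After decreasing $\theta$, they tend to $\omega_A$ as $(\rho,\varepsilon)\to(\rho_A,0)$.

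**Corollary 4.4.** *Let $W_\pm=\sum_{k\ge0}T'(q_\pm)^{-k}\xi_{k+1}$, with the multipliers taken at the crisis. As $(\rho,\varepsilon)\to(\rho_A,0)$,*
$$\gamma=\sum_\pm K_\pm\,\mathbb E\,[\Delta_\pm\pm\varepsilon W_\pm]_+^\kappa+o\big((|\Delta_+|+|\Delta_-|+\varepsilon)^\kappa\big). \tag{4.6}$$

*Proof.* Let $e_k=q_\pm^{(k)}-q_\pm$, where $q_\pm$ is the fixed point at $\rho$. Contraction gives $e_k=O(\varepsilon)$. The relation $q_\pm^{(k)}=\psi_\pm(q_\pm^{(k+1)}-\varepsilon\xi_k)$ then gives
$$e_k=T'(q_\pm)^{-1}(e_{k+1}-\varepsilon\xi_k)+o(\varepsilon)$$
uniformly. Summing, $q_\pm^{(2)}-\varepsilon\xi_1=q_\pm-\varepsilon W_\pm+o(\varepsilon)$. It remains to linearize $v_\mp$ at its zero in (3.2) and to apply (4.4). ∎

This is a scaling law of the form predicted in [14,15]. In particular, for nonzero noise at $\rho=\rho_A$, the slow resonance is asymptotic to a negative constant times $\varepsilon^\kappa$.

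## 5 Summary and discussion

Two kinds of Lorenz crisis have been identified. In the generic one, nothing slows down while the attractor exists. This is true of correlations along the attractor, as found in [5]. It is equally true of ensembles started off the attractor, contrary to what the computed stable resonances suggested. Perturbations can reveal the crisis through the fraction of the ensemble that they send to the sinks, but not through a vanishing recovery rate. In the exceptional kind, unstable resonances approach the imaginary axis at nonzero frequency. This answers, for geometric Lorenz flows, the question raised at the end of [5].

A slow real resonance does appear on the attractor side when noise is added. By (4.4), it differs from zero exactly when the noise is already able to expel orbits. If a discretization acts like a kick of the size of the mesh, one expects it to produce such an eigenvalue, vanishing at the crisis like a power of the mesh. This is an interpretation of the computations in [5], as we have not analyzed Ulam's scheme itself.

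The results have three limitations. The hypotheses are those of the geometric model, and we have not verified them for the polynomial Lorenz equations at $\rho_A$. The width $\delta$ of the strip is not explicit. Finally, the noise is bounded and preserves the stable foliation, so white noise in all three variables is not covered.

## Appendix A. Uniform estimates on the transfer operators

We write $|h|_\theta$ for the Hölder seminorm and
$$\|h\|_{(b)}=\|h\|_\infty+(1+|b|)^{-\theta}|h|_\theta .$$
Constants $C,c>0$ may change from line to line and are uniform over $\mathcal N$. This neighborhood and the strip $|\sigma|\le\sigma_0$ are reduced finitely many times.

For arbitrary $\omega_1,\dots,\omega_n\in\mathcal N$, put $L_s^{(n)}=L_{s,\omega_1}\cdots L_{s,\omega_n}$. Define $\psi_w$ and $\varrho_w$ as in section 2.2, using $\omega_k$ at step $k$. Then
$$L_s^{(n)}h=\sum_{|w|=n}G_{w,s}\,h\circ\psi_w,\qquad G_{w,s}=\psi_w'e^{-s\varrho_w}.$$
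Words with $\psi_w'(y)=0$ are omitted from sums at $y$. By (C1) and continuity, $\psi_w'\le C\lambda^n$ for some $\lambda<1$. Norm bounds valid for all $L_s^{(n)}$ pass to $\bar L_s^n$ by averaging.

### A.1 Regularity of densities

We have $G_{j,s}=\kappa|v_j'|e^{-s\tau_j}[v_j]_+^{\kappa-1+\beta s}$, and the exponent has real part larger than $\theta$. Hence $G_{j,s}$ is holomorphic in $s$ with values in $C^\theta$, and
$$\|G_{j,s}\|_{(b)}\le C,\qquad\psi_j'\,|\varrho_j'|^\theta\le C. \tag{A.1}$$
The first bound follows from
$$|z_1^\zeta-z_2^\zeta|\le Cz_1^{\operatorname{Re}\zeta}\min\big(1,|\zeta|(z_1-z_2)/z_1\big),\qquad z_1/2\le z_2\le z_1,$$
and from the trivial bound when $z_2<z_1/2$.

Since $0<\varrho_w\le Cn-C\log\psi_w'$, we also have $|G_{w,s}|\le e^{C|\sigma|n}(\psi_w')^{1-C|\sigma|}$. Consequently,
$$|G_{w,s}|\le e^{C|\sigma|n}(\psi_w'+4^{-n}). \tag{A.2}$$

**Lemma A.1.** *There is $\vartheta\in(1/2,1)$ such that*
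$$\|L_0^{(n)}h\|_\theta\le C\vartheta^n\|h\|_\theta+C\|h\|_{L^1}, \tag{A.3}$$
$$\|L_s^{(n)}h\|_{(b)}\le Ce^{C|\sigma|n}\big(\vartheta^n\|h\|_{(b)}+\|h\|_\infty\big). \tag{A.4}$$

*Proof.* Let $R_k$ be the supremum of $\sum_{|w|=k}|G_{w,s}|$ over $J$ and over blocks of $k$ consecutive data. Telescoping the products and using (A.1),
$$|L_s^{(n)}h|_\theta\le CR_n\lambda^{n\theta}|h|_\theta+C(1+|b|)^\theta\|h\|_\infty\sum_{k=1}^nR_{k-1}R_{n-k}\lambda^{k\theta}. \tag{A.5}$$
Take $s=0$ and use $\|h\|_\infty\le\epsilon|h|_\theta+C_\epsilon\|h\|_{L^1}$. This gives
$$\|L_0^{(n)}h\|_\theta\le a_n\|h\|_\theta+C_n\|h\|_{L^1},\qquad a_n=(CR_n+1)\lambda^{n\theta}.$$
The operators $L_{0,\omega}$ do not increase the $L^1$ norm, so this inequality can be iterated.

For the constant sequence $\omega_A$, iteration shows that $R=\lim R_k^{1/k}$ is at most $\max(1,a_n^{1/n})$. Letting $n\to\infty$ gives $R\le\max(1,R\lambda^\theta)$, hence $R\le1$. Thus $a_n<1/2$ for some $n$. By continuity this remains true for all sequences in a smaller $\mathcal N$, and iteration gives (A.3).

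In particular, $L_0^{(n)}1\le C$. By (A.2), $R_k\le Ce^{C|\sigma|k}$ for general $s$, and (A.5) gives (A.4). ∎

We use Hennion's theorem [28] in the following form: if $\|L^nh\|_\theta\le Ca^n\|h\|_\theta+C_n\|h\|_\infty$ for all $n$, then $L$ has essential spectral radius at most $a$ on $C^\theta(J)$. For $\sigma_0$ small, $1-\bar L_s$ is therefore Fredholm of index zero. It is invertible for $\sigma>0$, since $\|L_s^{(n)}\|_{\infty}\le Ce^{-\sigma r_0n}$. By the analytic Fredholm theorem, its inverse is meromorphic in $|\sigma|<\sigma_0$.

### A.2 Spectrum at the crisis

**Lemma A.2.** *There is a probability density $h_A\in C^\theta(J)$, positive on $I^\circ$ and zero elsewhere, such that $(L_0^A)^nh\to h_A\int_Ih$ in $C^\theta$ for every $h\in C^\theta$. If the crisis is not exceptional, $1-L^A_{ib}$ is injective for every $b\ne0$.*

*Proof.* Suppose $L_{ib}^Ah=\zeta h$ with $|\zeta|=1$ and $h\neq0$. Then $|h|\le L_0^A|h|$, and integration over $J$ forces equality.

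On $[q_+,1]$ only the branch $\psi_+$ contributes, and it maps this interval into itself. Hence $|h|\le C\lambda^n$ there for every $n$, so $h$ vanishes there. The same holds on $[-1,q_-]$.

The intervals $\psi_w(I)$, $|w|=n$, cover $I$ and shrink, so one of them lies in $\{h\ne0\}$. Since $\psi_w'>0$ on $I^\circ$, we get $|h|\ge\psi_w'\,|h\circ\psi_w|>0$ on $I^\circ$.

Write $h=|h|e^{i\varphi}$ with $\varphi$ continuous on $I^\circ$. Equality in the triangle inequality gives
$$e^{i(\varphi\circ\psi_j-b\varrho_j-\varphi)}=\zeta,\qquad j=\pm .$$
If $b\ne0$, this is (2.2) with $u=-\varphi/b$. If $b=0$, evaluation on orbits of periods two and three gives $\zeta^2=\zeta^3=1$, so $\zeta=1$.

The functional $\int_I$ is invariant under $L_0^A$, so $1$ is an eigenvalue. Its eigenspace is one-dimensional, because no eigenfunction vanishes in $I^\circ$, and it contains $|h|$. By (A.3) there is no Jordan block. The convergence follows from quasi-compactness. ∎

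### A.3 Non-concentration of slopes

Write $D_w=\varrho_w'$.

**Lemma A.3.** *Suppose the crisis is not exceptional. For all $n\ge k$, $y\in J$, $t\in\mathbb R$ and all sequences in $\mathcal N$,*
$$\sum_{|w|=n,\ |D_w(y)-t|\le4^{-k}}\psi_w'(y)\le Ce^{-ck}.$$

*Proof.* Concatenation of words gives $D_{ww'}=D_w+\psi_w'\,D_{w'}\circ\psi_w$. From (A.1), $L_0^{(n)}1\le C$ and the subadditivity of $z^\theta$,
$$\sum_{|w|=n}\psi_w'\,|D_w|^\theta\le C\sum_{i\ge0}\lambda^{i\theta}\le C. \tag{A.6}$$
Put $t_w=(t-D_w(y))/\psi_w'(y)$.

*Step 1: limiting distribution at the crisis.* For the constant sequence $\omega_A$, let $\nu_y^n=\sum_{|w|=n}\psi_w'(y)\delta_{D_w(y)}$. For bounded Lipschitz $\phi$, (A.6) gives
$$\nu_y^{n+k}(\phi)=\sum_{|w|=n}\psi_w'(y)\,\phi(D_w(y))\,\big((L_0^A)^k1\big)(\psi_wy)+O(\lambda^{n\theta}).$$
By Lemma A.2, $\nu_y^n(\phi)$ converges, uniformly in $y$ and in $\phi$ of bounded Lipschitz norm. The limits $\nu_y$ are weakly continuous in $y$, have uniformly bounded $\theta$-moments, and satisfy, for every $n$,
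$$\nu_y\{t\}=\sum_{|w|=n}\psi_w'(y)\,\nu_{\psi_wy}\{t_w\}. \tag{A.7}$$

*Step 2: absence of atoms.* The function $a(y)=\max_t\nu_y\{t\}$ is upper semicontinuous, by weak continuity and tightness. By (A.7), $a\le L_0^Aa$. Apply Lemma A.2 to Hölder majorants of $a$ and take the infimum. This gives $a\le\alpha h_A$, where $\alpha=\int_Ia$. The two sides have the same integral, so upper semicontinuity gives $a=\alpha h_A$ everywhere.

Suppose $\alpha>0$, and let $t$ be a largest atom of $\nu_y$, with $y\in I^\circ$. Since $L_0^Aa=a$, (A.7) forces every $t_w$ to be a largest atom of $\nu_{\psi_wy}$. Along $w_n=(+-)^n$, the values $a(\psi_{w_n}y)$ are bounded below. The moment bound then shows that $t_{w_n}$ is bounded, so $t=\lim D_{w_n}(y)$.

The largest atom is thus unique, and it is a continuous function $u_1(y)$ on $I^\circ$. It satisfies $u_1=\varrho_j'+\psi_j'\,u_1\circ\psi_j$ for both $j$. A primitive of $u_1$ solves (2.2), which is a contradiction.

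Hence no $\nu_y$ has an atom. By compactness, tightness and the uniform convergence of Step 1,
$$\lim_{\epsilon\to0}\ \limsup_{n\to\infty}\ \sup_{y,t}\ \nu_y^n([t-\epsilon,t+\epsilon])=0. \tag{A.8}$$

*Step 3: a Lyapunov function.* Let $V(t)=(1+|t|)^{-\theta/2}$. We claim that, for some $n_0$ and all sequences in a smaller $\mathcal N$,
$$\sum_{|w|=n_0}\psi_w'(y)V(t_w)\le\tfrac12V(t)\qquad\text{for all }y,t. \tag{A.9}$$

Let $|t|\ge1$. The words with $|D_w|\le|t|/2$ contribute at most $C\lambda^{n_0\theta/2}V(t)$. By (A.6), the others contribute at most $C|t|^{-\theta}\le C|t|^{-\theta/2}V(t)$. So (A.9) holds for $|t|\ge t_0$ and all large $n_0$, with $t_0$ fixed.

For $|t|\le t_0$ and the sequence $\omega_A$, the sum is at most
$$\nu_y^{n_0}([t-\epsilon,t+\epsilon])+C(\lambda^{n_0}/\epsilon)^{\theta/2}.$$
By (A.8), this is below $V(t_0)/4$ for $\epsilon$ small and then $n_0$ large. Each term $\psi_w'V(t_w)$ is jointly continuous in $y$, $t$ and the data, including where $\psi_w'$ vanishes. The claim follows by compactness of $J\times[-t_0,t_0]$.

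*Step 4: conclusion.* We may assume that $n_0$ divides $k$. Iterating (A.9) gives $\sum_{|w|=k}\psi_w'V(t_w)\le2^{-k/n_0}$.

Write a word of length $n$ as $ww'$ with $|w|=k$. Those with $\psi_w'(y)<4^{-k}$ have total weight at most $C2^{-k}$. For the others, $|D_{ww'}(y)-t|\le4^{-k}$ implies $|D_{w'}(\psi_wy)-t_w|\le1$. By (A.6), such words $w'$ have total weight at most $CV(t_w)$. Summing over $w$ proves the lemma. ∎

### A.4 High frequencies

**Lemma A.4.** *Suppose the crisis is not exceptional. There are $\delta,b_0>0$ such that $\|(1-\bar L_s)^{-1}\|_\theta\le C|b|$ whenever $|\sigma|\le\delta$ and $|b|\ge b_0$.*

*Proof.* Let $\|h\|_{(b)}\le1$ and $n=\lfloor\epsilon\log|b|\rfloor$, with $\epsilon$ small. Divide $J$ into equal intervals whose length $l$ lies between $|b|^{-1}\lambda^{-n/2}$ and twice that number. Fix one of them, $K$, and a point $y_*\in K$. Call a word $w$ of length $n$ *heavy* if $\psi_w'(y_*)\ge4^{-n}$.

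For a heavy word, each factor of $\psi_w'(y_*)$ is at least $C^{-n}$. Hence $v_{j_i}(y_{i-1})\ge C^{-n}$ for all $i$ at $y_*$ and, for $\epsilon$ small, throughout $K$. It follows that $|D_w|_\theta\le C^n$ on $K$. For every word we have $|G_{w,\sigma}|_\theta\le C^n$, and on $K$
$$|h(\psi_wy)-h(\psi_wy_*)|\le C\lambda^{n\theta/2}.$$

Choose $\epsilon$ so small that $(2C)^n(l^\theta+|b|l^{1+\theta})\le|b|^{-\theta/2}$ for large $|b|$. Freeze the amplitudes at $y_*$, linearize the phases of the heavy words, and bound the other words by (A.2). On $K$ this gives
$$L_s^{(n)}h(y)=\sum_{w\text{ heavy}}a_we^{-ibD_w(y_*)(y-y_*)}+O\big(e^{C|\sigma|n}(\lambda^{n\theta/2}+2^{-n})+|b|^{-\theta/2}\big),$$
with $|a_w|\le2e^{C|\sigma|n}\psi_w'(y_*)$. The mean square of the sum over $K$ is at most
$$Ce^{C|\sigma|n}\sum_{w,w'}\psi_w'\psi_{w'}'\min\Big(1,\frac{\lambda^{n/2}}{|D_w-D_{w'}|}\Big),$$
with everything evaluated at $y_*$. Pairs with $|D_w-D_{w'}|>\lambda^{n/4}$ contribute $O(\lambda^{n/4})$ to this double sum. The others contribute $O(e^{-cn})$, by Lemma A.3 with $k$ a fixed fraction of $n$. Thus, for $|\sigma|$ small and $|b|$ large,
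$$\|L_s^{(n)}h\|_{L^1}\le|b|^{-c}.$$

Now take $k=\lceil\log|b|/|\log\vartheta|\rceil$, so that $\vartheta^k\le|b|^{-1}$. By (A.4), $h_1=L_s^{(n)}h$ has Hölder norm at most $Ce^{C|\sigma|n}|b|^\theta$. Apply $k$ more operators, using (A.2) and then (A.3) for $|h_1|$. We obtain
$$\|L_s^{(n+k)}h\|_\infty\le Ce^{C|\sigma|(n+k)}\big(|b|^{-c}+|b|^{\theta-1}\big).$$
After another $k$ operators, (A.4) gives $\|L_s^{(n+2k)}\|_{(b)}\le1/2$, provided $\delta$ is small and $b_0$ large.

The same bound holds for $\bar L_s^{n+2k}$. Summing the Neumann series with (A.4) gives $\|(1-\bar L_s)^{-1}\|_{(b)}\le C|b|^{C\delta}\log|b|$. Returning to the Hölder norm costs a factor $C|b|^\theta$. ∎

### A.5 Bounded frequencies

Let $\ell(h)=\int_Ih$, and let $E$ be either $0$ or the operator $h\mapsto h_A\ell(h)$. The next lemma is a qualitative form of the Keller-Liverani stability theorem [29].

**Lemma A.5.** *Let $s_k\to s$ in the strip $|\sigma|<\sigma_0$, and let $\mathbb P_k$ be carried by neighborhoods shrinking to $\omega_A$. If $1-L_s^A+E$ is injective, the operators $1-\bar L_{s_k}+E$ have uniformly bounded inverses for large $k$. If, moreover, $\phi_k$ is bounded in $C^\theta$ and converges uniformly to $\phi$, then*
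$$(1-\bar L_{s_k}+E)^{-1}\phi_k\to(1-L^A_s+E)^{-1}\phi\quad\text{uniformly}.$$

*Proof.* Suppose $(1-\bar L_{s_k}+E)h_k=\phi_k$. Iterating this equation a fixed large number of times and using (A.4) gives $\|h_k\|_\theta\le C(\|h_k\|_\infty+\|\phi_k\|_\theta)$. If $\|h_k\|_\theta=1$ and $\|\phi_k\|_\theta\to0$, a subsequence converges uniformly to a nonzero element of the kernel of $1-L_s^A+E$, which is impossible. As the index is zero, the inverses exist and are uniformly bounded. The same compactness argument identifies the limit in the last assertion. ∎

*Proof of Theorem 4.3 (i) and (iii).* By Lemma A.2, $1-L_0^A+h_A\ell$ is injective. By Lemma A.5, $\mathcal R_s=(1-\bar L_s+h_A\ell)^{-1}$ is holomorphic and uniformly bounded on a fixed disc about $0$. On that disc,
$$(1-\bar L_s)^{-1}\phi=\mathcal R_s\phi+\frac{\ell(\mathcal R_s\phi)}{d(s)}\,\mathcal R_sh_A,\qquad d(s)=1-\ell(\mathcal R_sh_A).$$
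At the crisis, $\mathcal R_0h_A=h_A$ and $\ell\mathcal R_0=\ell$. The corresponding function $d_A$ thus satisfies
$$d_A(0)=0,\qquad d_A'(0)=-\ell\big(\partial_sL_s^A|_{s=0}\,h_A\big)=\bar r>0.$$
Choose a smaller disc $|s|\le\delta_1$ on which $d_A$ has no other zero. By Lemma A.5, $d\to d_A$ uniformly there. Rouché's theorem gives a single simple zero $-\gamma$ of $d$, with $\gamma=o(1)$. It is real, by conjugation symmetry. The kernel of $1-\bar L_{-\gamma}$ is spanned by $h=\mathcal R_{-\gamma}h_A$, which satisfies $\ell(h)=1$ and tends uniformly to $h_A$. This proves (i).

Now assume that the crisis is not exceptional. Lemmas A.2 and A.5 bound $(1-\bar L_s)^{-1}$ uniformly for $\delta_1/2\le|b|\le b_0$ and $|\sigma|\le\delta$, after reducing $\mathcal N$ and $\delta\le\delta_1/2$. Reduce $\mathcal N$ again so that $|\gamma|\le\delta/4$. Together with Lemma A.4, this shows that $-\gamma$ is the only pole in $|\sigma|\le\delta$, and that the inverse is $O(1+|b|)$ on the lines $\sigma=\pm\delta$.

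Since $\|\hat S(s)\|_\theta\le C(1+|b|)^{-3}\|S\|_*$, the Laplace inversion integral for $Z$ can be moved from $\sigma=\delta$ to $\sigma=-\delta$. This gives (4.5), with
$$\mathcal A_0(S)=\ell\big(\mathcal R_{-\gamma}\hat S(-\gamma)\big)/d'(-\gamma).$$
Its limit follows from Lemma A.5. ∎

## Appendix B. From the cross-section to the flow

Here $\mathbb P$ is the point mass at $\omega_\rho$, and $L_s=L_{s,\omega_\rho}$.

### B.1 The physical measure

On the attractor side, (4.2), which was derived from Theorem 4.3 (ii), gives $\gamma=0$. Thus $L_0h=h$. Integrating $|h|\le L_0|h|$ shows that $L_0|h|=|h|$ and that $h$ vanishes outside $J'$. Since the kernel is one-dimensional, $h\ge0$. The measure $h\,dx$ is $T$-invariant. It is ergodic, because $1$ is a simple eigenvalue of the quasi-compact operator $L_0$.

Let $\bar r_\rho=\int rh\,dx$. Let $\mu_0$ be the image of $h(x)\,dx\,d\tau/\bar r_\rho$, on $0\le\tau<r(x)$, under $(x,\tau)\mapsto\Phi_\tau\iota(x,0)$. The flow preserves the distribution of $(x,\tau)$. Consequently, for $t\geq0$,
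$$\Big|\int\phi\circ\Phi_t\,d\mu_0-\int\phi\,d\mu_0\Big|\le\sup_{x,y,\ \tau\ge0}\big|\phi(\Phi_\tau\iota(x,y))-\phi(\Phi_\tau\iota(x,0))\big|. \tag{B.1}$$
Apply this to $\phi\circ\Phi_n$ and use (H1). It follows that $(\Phi_t)_*\mu_0$ converges to an invariant probability measure $\mu$. This is the usual construction of the physical measure [25, Chap. 7].

### B.2 Proof of Theorem 4.1

Normalize $\|f\|_\theta,\|g\|_\theta\le1$. Set
$$\tilde g=g-\sum_\pm g(p^\pm)\mathbf 1_{U^\pm},\qquad\bar g(x,t)=\tilde g(\Phi_t\iota(x,0)).$$
The basins are invariant and contain every stable leaf that they meet. Hence $\tilde g\circ\Phi_t$ varies by $O(e^{-\nu\theta t})$ on each leaf. It is itself $O(e^{-\nu\theta t})$ on $N$. We must estimate $\int f\,\tilde g\circ\Phi_t\,dm$.

Reduce $\delta$ so that $\delta\le\nu\theta$ and $\int_{J'}e^{\delta r}dx\le C$. Then restrict $\rho$ so that $\gamma\le\delta/4$.

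*Step 1: smooth sources.* For a source $S$, let $\mathcal C_S(t)=\iint S(x,t')\,\bar g(x,t-t')\,dx\,dt'$. Suppose $S$ is supported in $J\times[0,1]$, and let $a,a'\ge1$.

Follow each orbit to its last visit to $\Sigma$ before time $a$, and replace its coordinate $y$ there by $0$. This changes the observable at time $a+a'$ by $O(e^{-\delta a'})$. Orbits that have escaped contribute an error of the same size. Thus
$$\mathcal C_S(a+a')=\int_{J'}\int_0^{r(x)}Z(x,a-\tau)\,\bar g(x,a'+\tau)\,d\tau\,dx+O(\|S\|_*e^{-\delta a'}).$$
By (4.5),
$$\mathcal C_S(a+a')=\mathcal A_0(S)e^{-\gamma a}\mathcal B_{a'}(g)+O\big(\|S\|_*(e^{-\delta a}+e^{-\delta a'})\big), \tag{B.2}$$
where
$$\mathcal B_{a'}(g)=\int_{J'}h(x)\int_0^{r(x)}e^{\gamma\tau}\bar g(x,a'+\tau)\,d\tau\,dx .$$

Fix a smooth $S_0\ge0$, supported in $I^\circ\times(0,\min(1,r_0))$, with $\mathcal A_0(S_0)\ge c$. For $0\le\tau\le1$, compare (B.2) for the pairs $(a,a+\tau)$ and $(a+\tau,a)$. This gives
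$$\big|e^{\gamma(a+\tau)}\mathcal B_{a+\tau}(g)-e^{\gamma a}\mathcal B_a(g)\big|\le Ce^{-\delta a/2}.$$
Hence $e^{\gamma a}\mathcal B_a(g)=\mathcal B(g)+O(e^{-\delta a/2})$ for a linear functional $\mathcal B$. Taking $a=a'=t/2$ in (B.2),
$$\mathcal C_S(t)=\mathcal A_0(S)\mathcal B(g)e^{-\gamma t}+O(\|S\|_*e^{-\delta t/4}). \tag{B.3}$$

Take $g\ge0$, equal to $1$ on $\mathcal Q$ and to $0$ at the sinks. Then $\mathcal C_{S_0}(t)\ge\int_J\int_0^{r_0}Z(x,t-\tau)\,d\tau\,dx$, so (4.5) shows that $\mathcal B(g)\ne0$.

*Step 2: approximation by sources.* Let $\mathcal C(t)$ be a bounded function, depending on $g$. Suppose that for each integer $n\ge1$ there is a source $S_n$, independent of $g$, with these properties:

- $S_n$ is supported in $|t'|\le Cn$;
- its Hölder norm in $(x,t')$ is at most $Ce^{Cn}$;
- $|\mathcal C(t)-\mathcal C_{S_n}(t)|\le Ce^{-cn}$ for $t\ge C'n$, with $C'$ a large constant.

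Mollify $S_n$ in time, with $L^1$ error $e^{-n}$. Split the result into $O(n)$ pieces supported in unit intervals. Each has $\|\cdot\|_*\le Ce^{Cn}$. Applying (B.3) to their translates gives
$$\mathcal C(t)=\mathcal A_n\mathcal B(g)e^{-\gamma t}+O\big(e^{-cn}+e^{Cn-\delta t/4}\big).$$
Use the same $n=\lfloor\epsilon t\rfloor$ at the times $t$ and $t+\tau$, for $0\le\tau\le1$. For $\epsilon$ small, there is $\delta'>0$, independent of $\rho$, such that
$$\big|e^{\gamma(t+\tau)}\mathcal C(t+\tau)-e^{\gamma t}\mathcal C(t)\big|\le Ce^{(\gamma-\delta')t}.$$
Restrict $\rho$ so that $\gamma\le\delta'/2$. Then $e^{\gamma t}\mathcal C(t)$ converges, and its limit is $\lim\mathcal A_n\mathcal B(g)$. Therefore
$$\mathcal C(t)=\mathcal A\,\mathcal B(g)e^{-\gamma t}+O(e^{-\delta't}), \tag{B.4}$$
with $\mathcal A$ independent of $g$.

*Step 3: Lebesgue measure.* Choose a uniformly $C^1$ function $\chi\ge0$, compactly supported in the interior of $\mathcal Q$, with $\int_0^{r_0}\chi(\Phi_\tau\iota(x,y))\,d\tau\ge1$ on $[-a_0,a_0]^2$. Put $M_{t'}=\exp\big(-n\int_0^{t'}\chi\circ\Phi_\tau\,d\tau\big)$. Then
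$$f=fM_n+\int_0^nf_{t'}\,dt',\qquad f_{t'}=n\,f\,M_{t'}\;\chi\circ\Phi_{t'} .$$

For $t\ge2n$, the term $fM_n$ contributes $O(e^{-cn})$. Indeed, $M_n\le e^{-n}$ on orbits that meet $\iota([-a_0,a_0]^2)$ before time $n-r_0$. On orbits that meet $N$ before that time, $\tilde g\circ\Phi_t$ is $O(e^{-cn})$. The remaining set has measure $O(e^{-cn})$ by (H3).

The measure $(\Phi_{t'})_*(f_{t'}m)$ is supported inside $\mathcal Q$. Its density $\phi_{t'}(x,y,\tau)$ in the chart has Hölder norm at most $Ce^{Cn}$, because the vector field is bounded in $C^2$. The source
$$S_n(x,t'')=\int_0^n\int_J\phi_{t'}(x,y,t'-t'')\,dy\,dt'$$
meets the requirements of Step 2, since replacing $y$ by $0$ costs $O(e^{-\nu\theta(t-n)})$.

Now (B.4) is (4.1), with $\delta'$ in place of $\delta$. The functional $\mathcal A$ is nonzero, since a time translate of $S_0$ is produced by a Hölder density supported in $\mathcal Q$.

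*Step 4: the attractor side.* Here $\mu_0$-almost every orbit returns to $\Sigma$ forever, so $\tilde g=g$ along it. Therefore $\mathcal B(g)=\bar r_\rho\,\mu(g)$. Taking $g=1$ in (4.1) identifies $\mathcal A(f)\mathcal B(g)$.

By (B.1) and the invariance of $\mu$,
$$C^\mu_{f,g}(t)=\int f\circ\Phi_n\;\,g\circ\Phi_{t+n}\,d\mu_0+O(e^{-\nu\theta n}).$$
The integral equals $\mathcal C_S(t)$ for the source
$$S(x,-n-\tau)=\bar r_\rho^{-1}h(x)\,f(\Phi_{n+\tau}\iota(x,0))\,\mathbf 1_{\{0\le\tau<r(x)\}} .$$
Cut it off smoothly, at scale $e^{-n}$, near $x=0$, $\tau=0$ and $\tau=r(x)$. On $J'\cap\{|x|\ge e^{-n}\}$ we have $r\le Cn$ and $|r'|\le Ce^n$, while $h$ vanishes outside $J'$. The cut-off source thus meets the requirements of Step 2. Taking $g=1$ in (B.4) identifies the constant term and proves (4.3). ∎

### B.3 Proof of Theorem 4.2

Take $f,g$ supported in $\mathcal Q$ and independent of $y$ for $|y|\le1/2$. In $\mathcal Q$, the measure $\mu$ is carried by $|y|\le1/2$ and has marginal $h\,dx\,d\tau/\bar r_\rho$. Hence, for $t\ge0$,
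$$C^\mu_{f,g}(t)=\bar r_\rho^{-1}\iint Z(x,t-\tau)\,g(x,\tau)\,dx\,d\tau,$$
where $Z$ is generated by $S(x,-\tau)=h(x)f(x,\tau)$. Up to an entire function, the Laplace transform of $C^\mu_{f,g}$ is therefore $\bar r_\rho^{-1}Y_\rho(s)$, with
$$Y_\rho(s)=\int_J\Big(\int e^{-s\tau}g\,d\tau\Big)\,(1-L_s)^{-1}\Big(h\int e^{s\tau}f\,d\tau\Big)\,dx . \tag{B.5}$$
This function is meromorphic in $|\sigma|<\sigma_0$.

At the crisis, let $P_s\phi=\sum_je^{-sc_j}\psi_j'\,\phi\circ\psi_j$. By (2.2), $L_s^A(e^{-su}\phi)=e^{-su}P_s\phi$ on $I^\circ$. We have $P_0=L_0^A$. The computation of section A.5 shows that $(1-P_\zeta)^{-1}$ has a simple pole at $\zeta=0$, with residue $h_A\ell/\bar c$, where
$$\bar c=c_-\int_{q_-}^0h_A+c_+\int_0^{q_+}h_A>0 .$$
By Dirichlet's theorem there are $b_k\to\infty$ with $e^{ib_kc_\pm}\to1$. Then $P_{ib_k+\zeta}\to P_\zeta$ in operator norm, uniformly for bounded $\zeta$.

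Choose smooth nonzero functions $\chi,\chi_1\ge0$, compactly supported in $I^\circ$ and $(0,r_0)$ respectively. For $|y|\le1/2$ set
$$f=\chi(x)\chi_1(\tau)e^{-ib_k(u(x)+\tau)},\qquad g=\bar f,$$
and cut these functions off in $y$. They are $C^1$ by Proposition 2.1. Formula (B.5) becomes
$$Y_{\rho_A}(ib_k+\zeta)=\hat\chi_1(\zeta)\hat\chi_1(-\zeta)\int\chi\,e^{-\zeta u}\,(1-P_{ib_k+\zeta})^{-1}\big(h_A\chi e^{\zeta u}\big)\,dx .$$
This holds first for $\operatorname{Re}\zeta>0$, by the Neumann series, and then near $\zeta=0$ by continuation.

Take a small circle about $\zeta=0$, of radius less than $\eta$. As $k\to\infty$, the integral of this function over the circle tends to
$$2\pi i\,\hat\chi_1(0)^2\Big(\int\chi h_A\Big)^2\big/\bar c\ \ne0 .$$
Fix $k$ such that the integral is nonzero and $b_k>1+\eta$. Change the radius slightly, if necessary, so that $1-L_s^A$ is invertible on the corresponding circle about $ib_k$.

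For $\rho$ near $\rho_A$, use the same functions $f,g$ in the chart of $\mathcal Q$. By Lemma A.5 and Theorem 4.3 (i), $Y_\rho\to Y_{\rho_A}$ uniformly on the circle. Its contour integral is therefore nonzero, and $Y_\rho$ has a pole inside. This pole has nonpositive real part, because $C^\mu_{f,g}$ is bounded. ∎
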